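\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\renewcommand{\H}{\operatorname{H}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\tcx}{\operatorname{tcx}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\M}{\mathfrak{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{setup}{Setup}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Dade's Lemma in a finite range, and the growth of Tor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the quotient of a local ring with algebraically closed residue field by a regular sequence of length $c$, and let $a<b$. We show that Tor (or Ext) of two finitely generated $R$-modules vanishes in degrees $a,\dots,b$ over every intermediate hypersurface if and only if it vanishes in degrees $a-c+1,\dots,b$ over $R$. This sharpens the generalized Dade's Lemma of Bergh and Jorgensen, which concerns eventual vanishing. We then compare the growth of Tor with the dimension of the set of hypersurfaces over which it is unbounded. Over complete intersections, we find all the pairs of values taken by the complexity and the Tor complexity. This answers a question of Dao: the first never exceeds the second, but they can differ, and the second can be infinite.
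\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

How much of the homology of a pair of modules can be read off from hypersurfaces? The model for an answer is Dade's Lemma \cite{Dade}, which detects projectivity over an elementary abelian $p$-group on cyclic shifted subgroups. Bergh and Jorgensen \cite{BJ} gave it the following form. Let $(S,\n,k)$ be a local ring with $k$ algebraically closed, let $I$ be generated by a regular sequence of length $c$ in $\n^2$, and let $M$ and $N$ be finitely generated modules over $R=S/I$. Then $\Tor^R_n(M,N)$ vanishes for $n\gg0$ if and only if $\Tor^{S/(f)}_n(M,N)$ does so for each $f\in I\setminus\n I$, and likewise for Ext.

The statement for Ext is also a consequence of the theory of support varieties \cite{Avramov,AB}; see \cite{Pollitz} for a more recent account. That theory gives more. When $S$ is regular, the hypersurfaces over which Ext is unbounded form a variety, whose dimension is the complexity $\cx_R(M,N)$, the polynomial order of growth of the number of generators of $\Ext^n_R(M,N)$. For Tor, Avramov and Iyengar \cite{AI} treat the corresponding set of hypersurfaces when one module is $k$. Dao treats it when $S$ is regular and the high Tor modules have finite length, and proves in that case that the analogous \emph{Tor complexity} $\tcx_R(M,N)$ equals $\cx_R(M,N)$ \cite[Theorem 5.4]{Dao}. He leaves open whether this equality holds for all pairs of modules over a complete intersection \cite[Remark 5.6]{Dao}.

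In this paper, we strengthen the theorem of Bergh and Jorgensen in two ways. First, we remove its asymptotic character. For $a<b\le\infty$, we prove (Theorem \ref{Thm:Tor} and Theorem \ref{Thm:Ext}) that
\begin{gather*}
\Tor^{S/(f)}_n(M,N)=0\ \text{ for }a\le n\le b\text{ and all }f\in I\setminus\n I\\
\Longleftrightarrow\quad \Tor^R_n(M,N)=0\ \text{ for }a-c+1\le n\le b
\end{gather*}
and the same for Ext. Nothing is assumed in the remaining degrees. Two consecutive degrees therefore suffice, and we show that one does not. If $c$ variables are adjoined to $S$, then the result for Tor holds for all modules, finitely generated or not (Theorem \ref{Thm:Large}).

Second, we consider the case when Tor is unbounded over some of the hypersurfaces. If it is bounded over $S$, then these hypersurfaces form a closed cone, of dimension $d$ say. The theorem of Bergh and Jorgensen says that $d=0$ if and only if $\tcx_R(M,N)=0$, so one would hope that $d=\tcx_R(M,N)$ always. We prove that $d\le\tcx_R(M,N)$, with equality when $d\le1$ (Theorem \ref{Thm:Lower}), and that there are no further restrictions (Theorem \ref{Thm:Pairs}). Thus Dao's question has a negative answer, already in codimension two. In positive characteristic, the number of generators of $\Tor_n^R(M,N)$ can even exceed any prescribed function of $n$ infinitely often.

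\section{Exterior operators}\label{Sec:Operators}

Local rings are commutative and Noetherian. Modules are finitely generated only when we say so. Complexes have lower indices, and $(\Sigma^jX)_n=X_{n-j}$.

\begin{setup}
Let $(S,\n,k)$ be a local ring, let $f_1,\dots,f_c$ be a regular sequence in $\n$ with $c\ge1$, and put $I=(f_1,\dots,f_c)$, $R=S/I$ and $\m=\n R$. For $\alpha\in S^c$, write $f_\alpha=\sum\alpha_if_i$, and let $\bar\alpha$ be the image of $\alpha$ in $k^c$.
\end{setup}

We identify $I/\n I$ with $k^c$. The elements of $I\setminus\n I$ are then the $f_\alpha$ with $\bar\alpha\ne0$. Every minimal generating set of $I$ is a regular sequence.

By a \emph{$\Lambda$-complex} we mean a complex $(X,\partial)$ of $R$-modules, together with endomorphisms $\xi_1,\dots,\xi_c$ of degree one such that
$$\xi_i^2=0,\qquad \xi_i\xi_j+\xi_j\xi_i=0,\qquad \partial\xi_i+\xi_i\partial=0$$
Let $P=R[\chi_1,\dots,\chi_c]$, with each $\chi_i$ of degree $-2$. Let $\Gamma=R[\chi_1^{-1},\dots,\chi_c^{-1}]$ be the $P$-module of inverse polynomials, in which $\chi_i$ kills the monomials not involving $\chi_i^{-1}$. For a graded $P$-module $L$ which is free over $R$, we obtain a complex
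$$X[L]=\Bigl(X\otimes_RL,\ \ \partial\otimes1+\sum_i\xi_i\otimes\chi_i\Bigr)$$
This construction is exact in $X$. It also preserves finite exact sequences of such modules $L$, since these split over $R$.

\begin{notation}
We write $E(X)=X[P]$ and $T(X)=X[\Gamma]$. Given $\alpha\in S^c$, we may also equip $X$ with the single operator $\xi_\alpha=\sum\alpha_i\xi_i$, and use a single variable $\chi$. The complexes then obtained from $R[\chi]$, $R[\chi^{\pm1}]$ and $R[\chi^{-1}]$ are denoted by $E_\alpha(X)$, $C_\alpha(X)$ and $T_\alpha(X)$, respectively.
\end{notation}

The complex $C_\alpha(X)$ is periodic of period two, and there are exact sequences
\begin{gather}
0\to X\to T_\alpha(X)\xrightarrow{\chi}\Sigma^2T_\alpha(X)\to0\label{ses:T}\\
0\to\Sigma^{-2}E_\alpha(X)\xrightarrow{\chi}E_\alpha(X)\to X\to0\label{ses:E}\\
0\to\Sigma^{-2}E_\alpha(X)\xrightarrow{\chi}C_\alpha(X)\to T_\alpha(X)\to0\label{ses:C}
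\end{gather}

These complexes compute Tor and Ext, in a way that goes back to Shamash and Eisenbud; our formulation follows \cite{AB2}. Let $M$ and $N$ be $R$-modules. Resolving $M$ as a DG module over the Koszul complex on $f_1,\dots,f_c$, we obtain an $S$-free resolution $U$ of $M$ with degree one endomorphisms $\xi_i$ satisfying
$$\xi_i^2=0,\qquad \xi_i\xi_j+\xi_j\xi_i=0,\qquad \partial\xi_i+\xi_i\partial=f_i$$
If $M$ is finitely generated, then we take each $U_n$ to be so; see \cite[Section 2.2]{IFR}. For any such $U$, the complex $T(U\otimes_SR)$ is an $R$-free resolution of $M$, by \cite[Theorem 7.2]{Eisenbud}. When $\bar\alpha\ne0$, the same result applies to the non-zerodivisor $f_\alpha$ and the operator $\xi_\alpha$. With the $\Lambda$-complex $X=U\otimes_SN$, whose homology is $\Tor^S(M,N)$, we therefore have
\begin{equation}\label{eq:Tor}
\Tor^R_n(M,N)\cong\H_n(T(X)),\qquad\Tor^{S/(f_\alpha)}_n(M,N)\cong\H_n(T_\alpha(X))
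\end{equation}
With $X=\Hom_S(U,N)$ instead, we have
\begin{equation}\label{eq:Ext}
\Ext_R^n(M,N)\cong\H_{-n}(E(X)),\qquad\Ext_{S/(f_\alpha)}^n(M,N)\cong\H_{-n}(E_\alpha(X))
\end{equation}

Our first lemma says that at a gap in its homology, a $\Lambda$-complex may be replaced by a bounded one. Let $\tau_{\le a}X$ be the quotient of $X$ which has $X_n$ in degrees $n<a$, has $X_a/\partial X_{a+1}$ in degree $a$, and is zero above. This is again a $\Lambda$-complex, because the $\xi_i$ raise degrees.

\begin{lemma}\label{Lem:Truncate}
Let $X$ be a $\Lambda$-complex, let $a$ be an integer, and let $a<b\le\infty$. Suppose that $\H_n(X)=0$ for $a<n\le b$, and put $Y=\tau_{\le a}X$. Then
\begin{align*}
\H_n(T(X))&\cong\H_n(T(Y))&&\text{for }n\le b\\
\H_n(T_\alpha(X))&\cong\H_n(C_\alpha(Y))&&\text{for }a\le n\le b\text{ and all }\alpha\in S^c
\end{align*}
\end{lemma}

\begin{proof}
The kernel $K$ of $X\to Y$ has no homology in degrees $n\le b$. The subcomplexes $K\otimes_R\Gamma_{\le2j}$, for $j\ge0$, exhaust $T(K)$, and their successive quotients are direct sums of copies of $\Sigma^{2j}K$. Hence $T(K)$ has no homology in degrees $n\le b$ either, and the first isomorphism follows. In the same way, $\H_n(T_\alpha(X))\cong\H_n(T_\alpha(Y))$ for $n\le b$. Finally, $\Sigma^{-2}E_\alpha(Y)$ is zero above degree $a-2$, so \eqref{ses:C} gives $\H_n(T_\alpha(Y))\cong\H_n(C_\alpha(Y))$ for $n\ge a$.
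\end{proof}

The filtration argument also shows that $T$ and $T_\alpha$ take surjective quasi-isomorphisms of $\Lambda$-complexes to quasi-isomorphisms.

For $\alpha\in S^c$, let $\M_\alpha$ be the maximal ideal $(\m,\chi_1-\alpha_1,\dots,\chi_c-\alpha_c)$ of $P$. It depends only on $\bar\alpha$. When we localize at a prime ideal of $P$, we forget the grading.

\begin{lemma}\label{Lem:Fibre}
Let $Y$ be a bounded $\Lambda$-complex of finitely generated modules. Then $C_\alpha(Y)$ is exact if and only if $\H(E(Y))_{\M_\alpha}=0$.
\end{lemma}

\begin{proof}
Let $D$ be a finitely generated module over a local ring, with an endomorphism of square zero, and let $x$ be a non-unit which is regular on $D$. Nakayama's Lemma and the exact sequence
$$\H(D)\xrightarrow{x}\H(D)\to\H(D/xD)\to\H(D)$$
show that $\H(D)=0$ if and only if $\H(D/xD)=0$. Apply this $c$ times, starting with $D=E(Y)_{\M_\alpha}$ and using the elements $\chi_i-\alpha_i$. The last quotient is $Y$ with the endomorphism $\partial+\xi_\alpha$, and its homology is $\H_0(C_\alpha(Y))\oplus\H_1(C_\alpha(Y))$.
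\end{proof}

The next result is the source of the shift by $c-1$ in the main theorems. Its proof compares homology and cohomology through a \v{C}ech complex, as Greenlees does for finite groups in \cite{Greenlees}.

\begin{proposition}\label{Prop:Cech}
Suppose that $k$ is algebraically closed. Let $Y$ be a bounded $\Lambda$-complex with $\H(E(Y))_{\M_\alpha}=0$ whenever $\bar\alpha\ne0$. Then
$$\H_n(T(Y))\cong\H_{n+c}(E(Y))\quad\text{for all }n$$
\end{proposition}

\begin{proof}
Let $z\in\H(E(Y))$ be homogeneous. The cyclic graded $k[\chi_1,\dots,\chi_c]$-module $Pz/\m Pz$ is supported at no point of $k^c$ other than the origin, so it is finite dimensional by the Nullstellensatz. By Nakayama's Lemma, applied in each degree, $Pz$ has only finitely many nonzero components. Hence $z$ is killed by a power of each $\chi_i$. It follows that $Y[P_\nu]=E(Y)_\nu$ is exact for every nonconstant monomial $\nu$.

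Now apply $Y[-]$ to the exact sequence
$$0\to P\to\bigoplus_iP_{\chi_i}\to\bigoplus_{i<j}P_{\chi_i\chi_j}\to\cdots\to P_{\chi_1\cdots\chi_c}\to\Sigma^{2c}\Gamma\to0$$
We obtain an exact sequence of complexes whose $c$ middle terms have no homology. The connecting maps give $\H_{n+2c}(\Sigma^{2c}T(Y))\cong\H_{n+c}(E(Y))$.
\end{proof}

\section{Dade's Lemma}\label{Sec:Dade}

We keep the Setup of the previous section, and begin with the result for Tor.

\begin{theorem}\label{Thm:Tor}
Suppose that $k$ is algebraically closed, and let $M$ and $N$ be finitely generated $R$-modules. For an integer $a$ and $a<b\le\infty$, the following are equivalent:
\begin{enumerate}
\item $\Tor^R_n(M,N)=0$ for $a-c+1\le n\le b$,
\item $\Tor^{S/(f)}_n(M,N)=0$ for $a\le n\le b$ and all $f\in I\setminus\n I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $Q$ is a local ring, $g$ is a non-zerodivisor in its maximal ideal, and $M$ and $N$ are $Q/(g)$-modules. Then \eqref{ses:T} and \eqref{eq:Tor} give the usual exact sequence
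\begin{equation}\label{eq:Change}
\Tor^{Q/(g)}_{n-1}(M,N)\to\Tor^Q_n(M,N)\to\Tor^{Q/(g)}_n(M,N)
\end{equation}
Thus vanishing over $Q/(g)$ in a range $[m,b]$ implies vanishing over $Q$ in the range $[m+1,b]$. For $f\in I\setminus\n I$, the ring $R$ is a quotient of $S/(f)$ by a regular sequence of length $c-1$. Hence (1) implies (2).

Assume (2), and let $X=U\otimes_SN$ be as in \eqref{eq:Tor}. Applying \eqref{eq:Change} with $Q=S$ and $g=f_1$, we find that $\H_n(X)=0$ for $a<n\le b$. Lemma \ref{Lem:Truncate} therefore applies to the bounded $\Lambda$-complex $Y=\tau_{\le a}X$. Whenever $\bar\alpha\ne0$, it gives
$$\H_n(C_\alpha(Y))\cong\Tor^{S/(f_\alpha)}_n(M,N)=0\quad\text{for }n=a,a+1$$
By periodicity $C_\alpha(Y)$ is exact, and so $\H(E(Y))_{\M_\alpha}=0$ by Lemma \ref{Lem:Fibre}. For $n\le b$, Lemma \ref{Lem:Truncate} and Proposition \ref{Prop:Cech} now give
$$\Tor^R_n(M,N)\cong\H_n(T(Y))\cong\H_{n+c}(E(Y))$$
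The complex $E(Y)$ is zero above degree $a$, so the last module vanishes when $n\ge a-c+1$.
\end{proof}

Let us see how the theorem of \cite{BJ} follows. There, the degree from which $\Tor^{S/(f)}(M,N)$ vanishes is allowed to depend on $f$. However, eventual vanishing for a single $f$ implies, by \eqref{eq:Change}, that $\Tor^S_n(M,N)=0$ for all $n$ greater than some integer $a$. By Lemma \ref{Lem:Truncate}, the modules $\Tor^{S/(f)}_n(M,N)$ are then periodic for $n\ge a$, for every $f\in I\setminus\n I$. If they vanish eventually, then they vanish for all $n\ge a$, and Theorem \ref{Thm:Tor} applies with $b=\infty$. As in \cite{BJ}, an arbitrary residue field is handled by stating (2) over a residual algebraic closure of $S$, since (1) is unaffected by faithfully flat extensions.

\begin{remark}
The range in (1) cannot be widened: if $M=N=R$, then (2) holds with $a=c$, whereas $\Tor^R_0(M,N)\ne0$.

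Nor can $a=b$ be allowed when $c\ge2$. Take the standard example $S=k[[u_1,v_1,\dots,u_c,v_c]]$, with $f_i=u_iv_i$, $M=S/(u_1,\dots,u_c)$ and $N=S/(v_1,\dots,v_c)$. Here $X\to\H_0(X)=k$ is a quasi-isomorphism. Consequently, Tor is nonzero in precisely the even degrees $n\ge0$, both over $R$ and over each $S/(f)$. If $a=b$ is odd and positive, then (2) holds and (1) fails.
\end{remark}

For elementary abelian groups, Benson, Carlson and Rickard \cite{BCR} extended Dade's Lemma to infinitely generated modules by passing to a transcendental field extension. In our setting it is enough to adjoin variables, without changing the residue field. Put
$$S^\flat=S[t_1,\dots,t_c]_{(\n,t_1,\dots,t_c)}$$
Let $\n^\flat$ be its maximal ideal, let $I^\flat=IS^\flat$, and write $M^\flat=M\otimes_SS^\flat$ for a module or complex $M$.

\begin{theorem}\label{Thm:Large}
Suppose that $k$ is algebraically closed, and let $M$ and $N$ be arbitrary $R$-modules. For an integer $a$ and $a<b\le\infty$, the following are equivalent:
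\begin{enumerate}
\item $\Tor^R_n(M,N)=0$ for $a-c+1\le n\le b$,
\item $\Tor^{S^\flat/(f)}_n(M^\flat,N^\flat)=0$ for $a\le n\le b$ and all $f\in I^\flat\setminus\n^\flat I^\flat$.
\end{enumerate}
\end{theorem}

\begin{proof}
Flat base change and \eqref{eq:Change} show that (1) implies (2). Assume (2), and define $X$ and $Y$ as in the previous proof. The first steps of that proof use no finiteness, and we carry them out over $S^\flat$. They show that $\H_n(X^\flat)=0$, and hence $\H_n(X)=0$, for $a<n\le b$. They also show that $C_{\alpha+t}(Y^\flat)$ is exact for each $\alpha\in S^c$ with $\bar\alpha\ne0$, where $\alpha+t=(\alpha_1+t_1,\dots,\alpha_c+t_c)$.

The substitution $\chi_i\mapsto\alpha_i+t_i$ identifies $P_{\M_\alpha}$ with $R^\flat$. It identifies $E(Y)_{\M_\alpha}$ with $(Y^\flat,\partial+\xi_{\alpha+t})$, which has no homology. Thus $\H(E(Y))_{\M_\alpha}=0$. Since Proposition \ref{Prop:Cech} does not require finite generation, we conclude as before.
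\end{proof}

The remark after Lemma \ref{Lem:Example} shows that $S^\flat$ cannot be replaced by $S$ here. We turn next to cohomology.

\begin{theorem}\label{Thm:Ext}
Suppose that $k$ is algebraically closed, and let $M$ and $N$ be finitely generated $R$-modules. For an integer $a$ and $a<b\le\infty$, the following are equivalent:
\begin{enumerate}
\item $\Ext_R^n(M,N)=0$ for $a-c+1\le n\le b$,
\item $\Ext_{S/(f)}^n(M,N)=0$ for $a\le n\le b$ and all $f\in I\setminus\n I$.
\end{enumerate}
\end{theorem}

\begin{proof}
In place of \eqref{eq:Change}, we obtain from \eqref{ses:E} the exact sequence
$$\Ext^n_{Q/(g)}(M,N)\to\Ext^n_Q(M,N)\to\Ext^{n-1}_{Q/(g)}(M,N)$$
It shows that (1) implies (2).

Assume (2), and let $X=\Hom_S(U,N)$. The same sequence gives $\H_{-n}(X)=0$ for $a<n\le b$. Let $Y$ be the subcomplex of $X$ which agrees with $X$ above degree $-a$, consists of the cycles in degree $-a$, and is zero below. This is a bounded $\Lambda$-complex, and $X/Y$ has no homology in degrees $\ge-b$. Filter $E(X/Y)$ by the powers of $(\chi_1,\dots,\chi_c)$. The filtration is finite in each degree, since $X$ is bounded above, and its quotients are sums of copies of $\Sigma^{-2j}(X/Y)$ with $j\ge0$. So $E(X/Y)$ has no homology in degrees $\ge-b$, and the same is true of $E_\alpha(X/Y)$. By \eqref{eq:Ext}, for $n\le b$ and $\bar\alpha\ne0$ we have
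$$\Ext^n_R(M,N)\cong\H_{-n}(E(Y)),\qquad\Ext^n_{S/(f_\alpha)}(M,N)\cong\H_{-n}(E_\alpha(Y))$$

As $T_\alpha(Y)$ is zero below degree $-a$, the sequence \eqref{ses:C} gives $\H_{-n}(E_\alpha(Y))\cong\H_{-n-2}(C_\alpha(Y))$ for $n\ge a$. Taking $n=a,a+1$, we see that $C_\alpha(Y)$ is exact. Lemma \ref{Lem:Fibre} and Proposition \ref{Prop:Cech} now yield $\H_{-n}(E(Y))\cong\H_{-n-c}(T(Y))$. This vanishes for $n\ge a-c+1$, because $T(Y)$ is zero below degree $-a$.
\end{proof}

\section{Complexity}\label{Sec:Complexity}

Write $\mu(-)$ for the minimal number of generators, and let $M$ and $N$ be finitely generated $R$-modules. The Tor complexity $\tcx_R(M,N)$ is the least integer $t\ge0$ such that $\mu(\Tor^R_n(M,N))=O(n^{t-1})$, and is $\infty$ if there is none. The complexity $\cx_R(M,N)$ is defined in the same way using $\Ext_R^n(M,N)$. We call Tor \emph{bounded} if it vanishes in all high degrees. Put
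$$V(M,N)=\{0\}\cup\{\bar\alpha\mid\alpha\in S^c,\ \bar\alpha\ne0,\ \Tor^{S/(f_\alpha)}(M,N)\text{ is unbounded}\}$$
By \eqref{eq:Change}, this set is all of $k^c$ unless $\Tor^S(M,N)$ is bounded.

\begin{theorem}\label{Thm:Lower}
Suppose that $k$ is algebraically closed, and let $M$ and $N$ be finitely generated $R$-modules with $\Tor^S(M,N)$ bounded.
\begin{enumerate}
\item The set $V(M,N)$ is a Zariski closed cone. For $\bar\alpha\ne0$, the boundedness of $\Tor^{S/(f_\alpha)}(M,N)$ depends only on $\bar\alpha$.
\item There is an inequality $\dim V(M,N)\le\tcx_R(M,N)$, and equality holds if $\dim V(M,N)\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X=U\otimes_SN$, choose $a$ with $\H_n(X)=0$ for $n>a$, and put $Y=\tau_{\le a}X$. The graded $P$-module $H=\H(E(Y))$ is finitely generated. By Lemmas \ref{Lem:Truncate} and \ref{Lem:Fibre}, for $\bar\alpha\ne0$ the module $\Tor^{S/(f_\alpha)}(M,N)$ is unbounded if and only if $H_{\M_\alpha}\ne0$. By Nakayama's Lemma, this means that $\bar\alpha$ lies in the support of the graded $k[\chi_1,\dots,\chi_c]$-module $H/\m H$. This proves (1).

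Put $V=V(M,N)$ and $d=\dim V$. If $d=0$, then $\Tor^R(M,N)$ is bounded, as we saw after Theorem \ref{Thm:Tor}. So let $d\ge1$.

We first reduce to the case $V=k^c$. Choose a subspace $L\subseteq I/\n I$ of dimension $c-d$ with $L\cap V=\{0\}$, and change the generators of $I$ so that $f_{d+1},\dots,f_c$ lift a basis of $L$. Put $Q=S/(f_{d+1},\dots,f_c)$. Then $\Tor^Q(M,N)$ is bounded: by hypothesis if $d=c$, and by the case $d=0$ applied to $S\to Q$ otherwise. Now let $g$ be a minimal generator of the ideal $(f_1,\dots,f_d)$. The span of $L$ and the class of $g$ has dimension $c-d+1$, so it contains a nonzero point of $V$. This point is the class of a minimal generator of $(g,f_{d+1},\dots,f_c)$. Theorem \ref{Thm:Tor}, applied to $S\to Q/(g)$, shows that $\Tor^{Q/(g)}(M,N)$ is unbounded. We may therefore replace $S$ by $Q$, and assume that $d=c$ and $V=k^c$; we form $Y$ and $H$ anew.

If $c=1$, then $\Tor^R(M,N)$ is unbounded, and eventually periodic by Lemma \ref{Lem:Truncate}. Hence $\tcx_R(M,N)=1$. It remains to prove that $\tcx_R(M,N)\ge c$ in general.

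Since $V=k^c$, we have $H_\p\ne0$ for the prime ideal $\p=\m P$. Let $D$ be the quotient of $E(Y)$ by its boundaries, and choose a homogeneous cycle $z\in E(Y)$ whose class is nonzero in $H_\p\subseteq D_\p$. By Krull's intersection theorem, this class lies outside $\m^rD_\p$ for some $r$. Let $\Omega$ be the injective hull of $k$ over $R/\m^r$. Over the Artinian local ring $(P/\m^rP)_\p$, the module $(\Omega\otimes_RP)_\p$ has simple socle and the same length as the ring. It is therefore the injective hull of the residue field. Consequently, some $P_\p$-linear map $D_\p\to(\Omega\otimes_RP)_\p$ does not kill $z$. Clearing denominators and taking a homogeneous component, we obtain a $P$-linear map
$$\varphi\colon D\to\Omega\otimes_RP$$
of some degree $-e$, with $\varphi(z)\ne0$. Identify the socle of $\Omega$ with $k$. After multiplying $z$ by an element of $R$, we may assume that $h=\varphi(z)$ is a nonzero form in $k\otimes_RP=k[\chi_1,\dots,\chi_c]$.

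By Lemma \ref{Lem:Truncate}, the complex $T(Y)=E(Y)\otimes_P\Gamma$ has homology $\Tor^R(M,N)$. The map $T(Y)\to\Omega\otimes_R\Gamma$ induced by $\varphi$ kills the boundaries, and so it gives $R$-linear maps
$$\psi_j\colon\Tor^R_{2j+e}(M,N)\to\Omega\otimes_R\Gamma_{2j}\qquad(j\ge0)$$
For $\gamma\in\Gamma$, the cycle $z\otimes\gamma$ is sent to $h\gamma\in k\otimes_R\Gamma$. Multiplication by $h$ on $k\otimes_R\Gamma$ is surjective, being the graded dual of multiplication by $h$ on $k[\chi_1,\dots,\chi_c]$. Hence the image of $\psi_j$ contains $k\otimes_R\Gamma_{2j}$. This image is also killed by $\m^r$, so
$$\mu\bigl(\Tor^R_{2j+e}(M,N)\bigr)\cdot\operatorname{length}(R/\m^r)\ \ge\ \binom{j+c-1}{c-1}$$
for all $j\ge0$. Thus $\tcx_R(M,N)\ge c$.
\end{proof}

The hypothesis on $\Tor^S(M,N)$ is needed in (2). For $S=k[[x,y,z]]/(x^2)$, $I=(y^2,z^2)$, $M=R/(x)$ and $N=k$, we have $V(M,N)=k^2$ and $\tcx_R(M,N)=1$.

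Suppose that $S$ is regular and $k$ is algebraically closed. By \cite[Proposition 2.4 and Theorem 2.5]{AB}, the number $\cx_R(M,N)$ is the dimension of the cone defined like $V(M,N)$, but with Ext in place of Tor. By \cite[Theorem 6.1]{AB}, over a complete intersection such as $S/(f)$, Ext is bounded if and only if Tor is. Therefore
\begin{equation}\label{eq:cx}
\cx_R(M,N)=\dim V(M,N)
\end{equation}

To show that the inequality in Theorem \ref{Thm:Lower} can be strict, we use the following construction. Let $A$ be a power series ring in finitely many variables over $k$, let $\rho_1,\dots,\rho_c$ be non-units in $A$, and let $W$ be an $A$-module. Define
\begin{gather*}
S=A[[g,u_1,v_1,\dots,u_c,v_c]],\qquad f_i=u_iv_i+\rho_ig\\
M=S/(g,u_1,\dots,u_c),\qquad N=W\otimes_AS/(g,v_1,\dots,v_c)
\end{gather*}
The sequence $g,f_1,\dots,f_c$ is regular, and hence so is $f_1,\dots,f_c$. Thus $R=S/I$ is a complete intersection of codimension $c$, and $M$ and $N$ are $R$-modules. We view $W$ as an $R$-module through the surjection $R\to A$ which kills $g$ and all the $u_i$ and $v_i$.

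\begin{lemma}\label{Lem:Example}
For $n\ge1$, the modules $\Tor^R_{2n}(M,N)$ and $\Tor^R_{2n-1}(M,N)$ are, respectively, the kernel and the cokernel of
$$\sum_i\rho_i\chi_i\colon W\otimes_R\Gamma_{2n}\to W\otimes_R\Gamma_{2n-2}$$
For $\bar\alpha\ne0$, the corresponding Tor modules over $S/(f_\alpha)$ are the kernel and the cokernel of $\sum\alpha_i\rho_i\colon W\to W$. In particular, if $W$ is nonzero and finitely generated, then $V(M,N)=k^c$.
\end{lemma}

\begin{proof}
Take for $U$ the Koszul complex on $g,u_1,\dots,u_c$, with exterior generators $e_0,e_1,\dots,e_c$, and let $\xi_i$ be multiplication by $\rho_ie_0+v_ie_i$. The elements $g$ and $v_i$ kill $N$, while $u_1,\dots,u_c$ act as a regular sequence with quotient $W$. So killing $u_1,\dots,u_c$ and $e_1,\dots,e_c$ gives a surjective quasi-isomorphism of $\Lambda$-complexes
$$U\otimes_SN\to W\oplus We_0$$
The target has zero differential, and $\xi_i(w)=\rho_iwe_0$ for $w\in W$. The descriptions of Tor now follow from \eqref{eq:Tor}, and the last assertion from Nakayama's Lemma.
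\end{proof}

\begin{remark}
Take $c=2$, let $A=k[[\rho_1,\rho_2]]$, and let $W$ be the fraction field of $A$. Then $\Tor_n^{S/(f)}(M,N)=0$ for all $n\ge1$ and all $f\in I\setminus\n I$, whereas $\Tor^R_{2n}(M,N)\ne0$ for all $n\ge1$. So Theorem \ref{Thm:Tor} fails for infinitely generated modules.
\end{remark}

We can now give the full answer to Dao's question. In part (3), we make a linear recurrence appear in Tor by means of two auxiliary variables, an idea suggested by Katzman's example in local cohomology \cite{Katzman}. The use of the powers $(1+x)^n$ in characteristic $p$ goes back to Lech \cite{Lech}.

\begin{theorem}\label{Thm:Pairs}
\begin{enumerate}
\item Let $M$ and $N$ be finitely generated modules over a local complete intersection $R$. Then $\cx_R(M,N)\le\tcx_R(M,N)$, with equality if $\cx_R(M,N)\le1$.
\item Let $k$ be an algebraically closed field, and let $2\le d\le t$ be integers. There are finitely generated modules $M$ and $N$ over a complete intersection $k$-algebra $R$ of codimension $d$, with $\cx_R(M,N)=d$ and $\tcx_R(M,N)=t$.
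\item Let $k$ be algebraically closed of characteristic $p>0$, let $d\ge2$, and let $\Phi\colon\mathbb N\to\mathbb N$ be any function. There are finitely generated modules $M$ and $N$ over a complete intersection $k$-algebra $R$ of codimension $d$, with $\cx_R(M,N)=d$ and
$$\mu(\Tor^R_n(M,N))>\Phi(n)\quad\text{for infinitely many }n$$
\end{enumerate}
Consequently, the pairs $(\cx_R(M,N),\tcx_R(M,N))$ which occur over complete intersections are exactly $(0,0)$, $(1,1)$, and the pairs $(d,t)$ with $d$ finite and $2\le d\le t\le\infty$.
\end{theorem}

\begin{proof}
(1) Neither complexity changes under a flat local extension which takes the maximal ideal to a generating set of the maximal ideal. We may therefore assume that $R$ is complete, with algebraically closed residue field. Then $R=S/I$ as in the Setup, with $S$ regular, and we apply Theorem \ref{Thm:Lower} and \eqref{eq:cx}.

For (2) and (3), we use Lemma \ref{Lem:Example} with $c=d$ and $\rho_i=0$ for $i>2$. The module $W$ will be nonzero and finitely generated, so $\cx_R(M,N)=d$ by \eqref{eq:cx}. For $n\ge0$, put
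$$K_n=\{(w_0,\dots,w_n)\in W^{n+1}\mid\rho_1w_{i+1}+\rho_2w_i=0\text{ for }0\le i<n\}$$
Reading $w_i$ as the coefficient of $\chi_1^{-i}\chi_2^{-(n-i)}$, we see that $K_n$ is the kernel in the lemma when $d=2$. In general, sorting by the monomials in $\chi_3^{-1},\dots,\chi_d^{-1}$ gives
\begin{equation}\label{eq:Sum}
\Tor^R_{2n}(M,N)\cong\bigoplus_{\beta\in\mathbb N^{d-2},\ |\beta|\le n}K_{n-|\beta|}
\end{equation}

We also need a family of modules. Fix $m\ge2$. For $j\ge0$, let $L_j$ be the set of those series in $k[[s_1,s_2,z_1,\dots,z_m]]$ all of whose monomials have degree in the $z$'s exceeding their degree in the $s$'s by exactly $j$. Then $B=L_0$ is a local ring, and is a quotient of a power series ring in $2m$ variables, which map to the products $s_iz_l$. The $B$-module $L_j$ is generated by the monomials of degree $j$ in the $z$'s. These generate minimally, since the maximal ideal of $B$ lies in $(s_1,s_2)$. Put $x_1=s_1z_1$ and $x_2=s_2z_1$. By unique factorization, for $w',w''\in B$ we have
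\begin{equation}\label{eq:Syz}
x_1^jw''=x_2^jw'\quad\Longleftrightarrow\quad(w',w'')=(s_1^jw,s_2^jw)\text{ for a unique }w\in L_j
\end{equation}

(2) Take $m=t-d+2$. Let $A$ be a power series ring mapping onto $W=B$, and let $\rho_1$ and $\rho_2$ lift $x_1$ and $-x_2$. By \eqref{eq:Syz}, the elements of $K_j$ are the sequences $w_i=s_1^{j-i}s_2^iw$ with $w\in L_j$. Thus $\mu(K_j)$ is the number of monomials of degree $j$ in $m$ variables. By \eqref{eq:Sum}, the number $\mu(\Tor^R_{2n}(M,N))$ counts the monomials of degree $n$ in $m+d-2=t$ variables, that is,
$$\mu(\Tor^R_{2n}(M,N))=\binom{n+t-1}{t-1}$$
The module $\Tor^R_{2n-1}(M,N)$ is a quotient of $B\otimes_R\Gamma_{2n-2}$, so it has $O(n^{d-1})$ generators. Hence $\tcx_R(M,N)=t$.

(3) Take $m=2$, so that $\mu(L_j)=j+1$. Choose integers $0\le r_1<r_2<\cdots$ inductively so that, with $n_j=p^{r_1}+\cdots+p^{r_j}$, we have $p^{r_{j+1}}\ge\Phi(2n_j)$ for all $j$. For $i=1,2$, define elements of $B$ by
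$$\lambda_i=1+x_i,\qquad\eta_i=\prod_{l\ge1}\bigl(1+x_i^{p^{r_l}}\bigr)$$
In characteristic $p$, the first $j$ factors of $\eta_i$ multiply to $\lambda_i^{n_j}$. Therefore
\begin{equation}\label{eq:Close}
\eta_i-\lambda_i^{n_j}=(\text{unit})\cdot x_i^q,\qquad\text{where }q=p^{r_{j+1}}
\end{equation}

Let $G=B[[y_1,y_2]]$ and $F=G^3$, and let $\Theta$ be the diagonal automorphism of $F$ with entries $\lambda_1,\lambda_2,1$. Define linear forms on $F$ by
$$\ell_1(b_1,b_2,b_3)=\eta_1b_1+\eta_2b_2+b_3,\qquad\ell_2(b_1,b_2,b_3)=b_1+b_2+b_3$$
and put
$$W=\{w\in F\mid\ell_1(w)\in y_1G\text{ and }\ell_2(w)\in y_2G\}$$
This is a finitely generated $G$-module containing $y_1y_2F$. The map $y_1^2y_2\Theta$ takes $W$ into $y_1W$. Letting a new variable $\theta$ act by this map, we make $W$ a finitely generated module over $G[[\theta]]$. Let $A$ be a power series ring mapping onto $G[[\theta]]$, and let $\rho_1$ and $\rho_2$ lift $y_1y_2^2$ and $-\theta$.

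Let $n\ge1$. The equations defining $K_n$ now read $y_2w_{i+1}=y_1\Theta w_i$. They imply that $y_2^nw_n=y_1^n\Theta^nw_0$, and hence that $w_0\in y_2^nF$. Their solutions in $F$ are therefore the sequences
$$w_i=y_1^iy_2^{n-i}\Theta^iw\qquad(w\in F)$$
For $0<i<n$, such a $w_i$ lies in $y_1y_2F\subseteq W$. The conditions $w_0\in W$ and $w_n\in W$ remain, and they give
$$K_n\cong\{w\in F\mid\ell_1(w)\in y_1G\text{ and }\ell_2(\Theta^nw)\in y_2G\}$$
Setting $y_1=y_2=0$, we map $K_n$ onto the module
$$Z_n=\{w\in B^3\mid\ell_1(w)=0=\ell_2(\Theta^nw)\}$$
on which $y_1$, $y_2$ and $\theta$ act as zero. The map is surjective because $Z_n$ itself lies in the displayed submodule of $F$. Eliminating the third coordinate, we find
$$Z_n\cong\{(b_1,b_2)\in B^2\mid(\eta_1-\lambda_1^n)b_1+(\eta_2-\lambda_2^n)b_2=0\}$$
For $n=n_j$, this is isomorphic to $L_q$ by \eqref{eq:Close} and \eqref{eq:Syz}. Since $K_n$ is a summand in \eqref{eq:Sum}, we conclude that
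$$\mu(\Tor^R_{2n_j}(M,N))\ge\mu(L_q)=p^{r_{j+1}}+1>\Phi(2n_j)$$
for every $j$.

For the last assertion, take $\Phi(n)=2^n$ in (3) to obtain $t=\infty$. The pairs $(0,0)$ and $(1,1)$ come from $M=N=R$ and $M=N=k$ over $R=k[x]/(x^2)$.
\end{proof}

Taking $\Phi(n)=n^n$ shows that the Tor curvature of Dey, Ghosh and Saha \cite{DGS}, namely $\limsup\mu(\Tor_n^R(M,N))^{1/n}$, can be infinite over a complete intersection. The construction in (3) uses both the Frobenius map and completeness. We do not know whether the Tor complexity can be infinite over a complete intersection containing $\mathbb Q$.

\end{document}
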